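\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\caR}{\mathcal R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Duality between the Wright-Fisher diffusion and the Moran model: one individual at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the duality, due to Carinci, Giardin\`a, Giberti and Redig, between the $d$-types Wright-Fisher diffusion and the Moran model with parent-independent mutation. In both generators, the other members of a sample act on a given individual exactly as additional mutation does. The duality thus reduces to the case of one individual, where it is the identity $x_1+\dots+x_d=1$.

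The proof includes unequal and vanishing mutation rates. From it we also deduce the limiting dualities and the self-duality of the Moran model.
\end{abstract}

\section{Introduction}

Duality lets one compute expectations for a Markov process by running a second, simpler process, see \cite{ek,jk}. In population genetics the second process usually follows ancestral lines. For instance, the Wright-Fisher diffusion with parent-independent mutation is dual to a death process of typed lineages \cite{eg,beg}; an account is given in \cite[Section 2]{gjl}.

Carinci, Giardin\`a, Giberti and Redig \cite[Theorem 5.1]{cggr} found that this diffusion is also dual to a forward process, the Moran model. Their proof follows the algebraic method of \cite{gkr,gkrv}. They identify the two models with the Brownian energy process and the symmetric inclusion process, express both generators through $SU(1,1)$ raising and lowering operators, and intertwine two representations of this algebra. Later, Kon Kam King, Pandolfi, Piretto and Ruggiero \cite[Section 5]{kppr} proved the duality, for unequal mutation rates, by a direct computation with the generator. This is the simplest earlier proof known to us, and the closest to ours.

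Our purpose is to show that it suffices to look at one individual. Suppose that it is alone and mutates to type $j$ at rate $\beta_j/2>0$. The frequency $x_i$ of type $i$ in the corresponding diffusion has drift $(\beta_i-|\beta|x_i)/2$, where $|\beta|=\sum_j\beta_j$. Duality with respect to the function $x_i/\beta_i$ then reads
\begin{equation}\label{one}
\frac{\beta_i-|\beta|x_i}{\beta_i}
=\sum_j\beta_j\Big(\frac{x_j}{\beta_j}-\frac{x_i}{\beta_i}\Big),
\end{equation}
which only says that $1=\sum_jx_j$. Now let the mutation parameters be $\alpha_j$, and give the individual $\ell_j$ companions of type $j$. \emph{Both generators then treat it as a lone individual with parameters $\beta_j=\alpha_j+\ell_j$.} Hence the general duality is a sum of multiples of \eqref{one}.

For the particle system this shift of parameters is a known idea. Kim and Sau \cite{ks} use it to bound the spectral gap of the inclusion process, and removing and adding one individual is the basis of up/down chains, see e.g.\ \cite{petrov}. Our contribution is to make the same shift in the diffusion generator and to read the duality from it. No result of these papers is used in the proofs.

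Section \ref{setting} defines the two processes. Section \ref{main} contains the theorem, its proof and a comparison with the earlier proofs. In section \ref{further} we derive from it the limiting dualities and the self-duality of \cite{cggr}.

\section{Setting}\label{setting}

Fix $d\ge2$ and $N\in\N_0$. We write $|v|=v_1+\dots+v_d$ and $\partial_i=\partial/\partial x_i$, and $e_i$ is the $i$-th unit vector. Indices run from $1$ to $d$ unless restricted. The state spaces are
\[
\Delta=\{x\in[0,1]^d:|x|=1\},\qquad \Omega_N=\{k\in\N_0^d:|k|=N\}.
\]
Mutation is described by a vector $\alpha$. Symmetric mutation at rate $\theta$, as in \cite{cggr}, is the case
\begin{equation}\label{sym}
\alpha_1=\dots=\alpha_d=\frac{2\theta}{d-1}.
\end{equation}
The operators below make sense for all $\alpha\in\R^d$. When we speak of processes, all $\alpha_i\ge0$.

\begin{definition}
The Moran model with $N$ individuals is the Markov chain $\{K_t\}_{t\ge0}$ on $\Omega_N$ with generator
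\begin{equation}\label{moran}
Mf(k)=\frac12\sum_i k_i\sum_{j\ne i}(\alpha_j+k_j)\big(f(k-e_i+e_j)-f(k)\big).
\end{equation}
\end{definition}

\begin{definition}
The Wright-Fisher diffusion is the diffusion $\{X_t\}_{t\ge0}$ on $\Delta$ whose generator acts on polynomials in $x_1,\dots,x_{d-1}$ as
\begin{equation}\label{wf}
L=\frac12\sum_{i,j<d}(\delta_{ij}-x_i)x_j\,\partial_j\partial_i
+\frac12\sum_{i<d}(\alpha_i-|\alpha|x_i)\,\partial_i .
\end{equation}
\end{definition}

We denote by $\E_x$ and $\hE_k$ the expectations given $X_0=x$ and $K_0=k$. As in \cite[Section 5]{cggr}, polynomials belong to the domain of the generator. Thus, for every polynomial $f$,
\begin{equation}\label{dynkin}
\E_xf(X_t)=f(x)+\int_0^t\E_xLf(X_s)\,ds .
\end{equation}
This is the only property of the diffusion that we need.

It is customary to keep all $d$ coordinates. For a polynomial in $x_1,\dots,x_d$, eliminating $x_d$ turns $\partial_i$ into $\partial_i-\partial_d$, and $\sum_{i<d}v_i(\partial_i-\partial_d)=\sum_iv_i\partial_i$ whenever $|v|=0$. On $\Delta$, the vector $(\alpha_i-|\alpha|x_i)_i$ and all rows and columns of the matrix $((\delta_{ij}-x_i)x_j)_{i,j}$ have sum zero. So the sums in \eqref{wf} simply extend to $d$, that is,
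\begin{equation}\label{wf2}
L=\frac12\sum_i\sum_j(\delta_{ij}-x_i)(\alpha_j+x_j\partial_j)\,\partial_i .
\end{equation}

\section{Duality between the Wright-Fisher diffusion and the Moran model}\label{main}

The duality function is
\[
D(x,k)=D_k(x)=\prod_{i=1}^d\frac{x_i^{k_i}}{\Gamma(\alpha_i+k_i)} .
\]
Here $1/\Gamma$ is the usual entire function, so that $1/\Gamma(0)=0$ and $z/\Gamma(z+1)=1/\Gamma(z)$ for all $z$. The operator $L$ acts on the variable $x$, and $M$ on the variable $k$. With the choice \eqref{sym}, the following is Theorem 5.1 of \cite{cggr}.

\begin{theorem}\label{thm}
For every $\alpha\in\R^d$ we have $LD=MD$ on $\Delta\times\Omega_N$. If all $\alpha_i\ge0$, then
\begin{equation}\label{duality}
\E_xD(X_t,k)=\hE_kD(x,K_t)\qquad\text{for all }x\in\Delta,\ k\in\Omega_N,\ t\ge0 .
\end{equation}
\end{theorem}

\begin{proof}
We show that the $i$-th terms of \eqref{wf2} and \eqref{moran} agree on $D$. Both vanish if $k_i=0$. Otherwise put $\ell=k-e_i$ and $\beta=\alpha+\ell$. The recursion for $\Gamma$ says that
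\begin{equation}\label{rec}
\beta_jD_{\ell+e_j}=x_jD_\ell\qquad\text{for all }j .
\end{equation}
In particular $\beta_i\partial_iD_k=\partial_i(x_iD_\ell)=k_iD_\ell$, while $x_i\partial_iD_k=k_iD_k$. Since $\partial_iD_k$ is a monomial with exponents $\ell$, the operator $\alpha_j+x_j\partial_j$ multiplies it by $\beta_j$. So the $i$-th term of $2LD_k$ is
\begin{equation}\label{key}
\big(\beta_i-|\beta|x_i\big)\,\partial_iD_k
\;=\;k_i\big(D_\ell-|\beta|D_k\big)
\;=\;k_i\sum_j\beta_j\big(D_{\ell+e_j}-D_k\big),
\end{equation}
where the last step is \eqref{rec} summed over $j$, with $|x|=1$. The right-hand side is the $i$-th term of $2MD$, because $\beta_j=\alpha_j+k_j$ for $j\neq i$ and the summand $j=i$ is zero.

By \eqref{dynkin}, the finite vector $u_t=(\E_xD(X_t,k))_{k\in\Omega_N}$ therefore solves $\dot u_t=Mu_t$. Hence $u_t=e^{tM}u_0$, which is \eqref{duality}.
\end{proof}

\begin{remark}
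Compared with \cite{cggr}, the proof does without the two auxiliary processes, the two representations and their commutation relations. Like the proof in \cite{kppr}, it verifies an identity between generators, so we state what is saved over a direct verification on monomials. There one first expands
\[
2Lx^k=\sum_ik_i(\alpha_i+k_i-1)\,x^{k-e_i}-N(N-1+|\alpha|)\,x^k ,
\]
where $x^k=\prod_i x_i^{k_i}$. One then restores the degree with $\sum_jx_j$ and separates the terms $j=i$. Next one recovers the total jump rate from
\[
N(N-1+|\alpha|)-\sum_ik_i(\alpha_i+k_i-1)=\sum_{i\ne j}k_i(\alpha_j+k_j).
\]
Finally, quotients of Gamma functions convert the coefficients $k_i(\alpha_i+k_i-1)$ into the rates $k_i(\alpha_j+k_j)$.

Neither of these two formulas is needed in \eqref{key}. The rates are visible in \eqref{wf2} from the start: $\partial_i$ supplies the factor $k_i$, and $\alpha_j+x_j\partial_j$ supplies $\beta_j$. Terms with different $i$ are never combined. Since nothing is divided by $\beta_j$, vanishing mutation rates need no separate treatment.
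\end{remark}

\begin{remark}
Each equality in \eqref{key} has a classical meaning. Let all $\alpha_i>0$ and $h_k=\Gamma(|\alpha|+|k|)D_k$. The first equality, summed over $i$, gives
\[
Lh_k=\frac{|\alpha|+|k|-1}{2}\sum_ik_i\,(h_{k-e_i}-h_k),
\]
which is the duality with the death process of lineages \cite[Section 2]{gjl}. The second says that $h_\ell=\sum_j(\beta_j/|\beta|)\,h_{\ell+e_j}$, i.e., that $h$ is harmonic for the P\'olya urn. So the forward duality is the ancestral one, with each lost lineage replaced at once by a draw from the urn.
\end{remark}

\section{Limiting dualities and self-duality}\label{further}

This section is not needed for theorem \ref{thm}. It shows that the dualities in Sections 5.2 and 5.3 of \cite{cggr} follow from that theorem, again without any representation theory.

\subsection{Limiting duality in the absence of mutation}

Theorem \ref{thm} holds at $\alpha=0$, but then $D_k=0$ whenever some $k_i=0$. To retain information on such $k$, one rescales as in \cite{cggr}. Let $\caR(k)$ be the number of types present in $k$, and put
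\[
D^*(x,k)=\prod_{i:\,k_i\ge1}\frac{x_i^{k_i}}{(k_i-1)!}.
\]
A superscript $(a)$ indicates that all $\alpha_i$ equal $a$. In the notation of \cite{cggr}, $a=m/2$.

\begin{corollary}\label{limit}
For all $x\in\Delta$, $k\in\Omega_N$ and $t\ge0$,
\[
\E^{(0)}_xD^*(X_t,k)=\lim_{a\downarrow0}\hE^{(a)}_k\Big[a^{\caR(k)-\caR(K_t)}D^*(x,K_t)\Big].
\]
\end{corollary}

\begin{proof}
Define the matrix $Q_a(k,k')=a^{\caR(k)-\caR(k')}M^{(a)}(k,k')$. The expectation on the right is $(e^{tQ_a}D^*(x,\cdot))(k)$. The diagonal of $Q_a$ is that of $M^{(a)}$, and its other nonzero entries are
\[
Q_a(k,k-e_i+e_j)=\tfrac12\,k_i\,(a+k_j)\,a^{I(k_i=1)-I(k_j=0)},\qquad i\ne j,\ k_i\ge1,
\]
where $I$ denotes the indicator function. Hence $Q_a$ converges to a matrix $Q$ as $a\downarrow0$.

By theorem \ref{thm}, the function
\[
F_a(x,k)=a^{\caR(k)}\,\Gamma(a)^d\,D^{(a)}(x,k)=\prod_{i:\,k_i\ge1}\frac{\Gamma(a+1)}{\Gamma(a+k_i)}\,x_i^{k_i}
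\]
satisfies $L^{(a)}F_a=Q_aF_a$. Its coefficients converge to those of $D^*$, so $L^{(0)}D^*=QD^*$. As in the proof of the theorem, \eqref{dynkin} now gives $\E^{(0)}_xD^*(X_t,k)=(e^{tQ}D^*(x,\cdot))(k)$. Since $e^{tQ_a}\to e^{tQ}$, the claim follows.
\end{proof}

\subsection{Self-duality of the Moran model}

Let all $\alpha_i>0$ and $0\le n\le N$. For $k\in\Omega_N$ and $\xi\in\Omega_n$ put
\[
\bar D(k,\xi)=\prod_{i=1}^d\frac{k_i!}{(k_i-\xi_i)!}\,\frac{\Gamma(\alpha_i)}{\Gamma(\alpha_i+\xi_i)},
\]
which is read as zero if some $\xi_i>k_i$. The next statement contains Theorem 5.2 of \cite{cggr}, obtained there from the self-duality of the inclusion process \cite{gkrv,grv}.

\begin{corollary}
For all $k\in\Omega_N$, $\xi\in\Omega_n$ and $t\ge0$,
\[
\hE_k\bar D(K_t,\xi)=\hE_\xi\bar D(k,K_t).
\]
\end{corollary}

\begin{proof}
Let $\pi(k)=\prod_i\Gamma(\alpha_i+k_i)/(\Gamma(\alpha_i)\,k_i!)$. For $i\ne j$ the quantity
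\[
\pi(\ell+e_i)\,M(\ell+e_i,\ell+e_j)=\tfrac12\,\pi(\ell)(\alpha_i+\ell_i)(\alpha_j+\ell_j)
\]
is symmetric in $i$ and $j$, so $M$ is self-adjoint for the weights $\pi$. Multiplying $D_\xi$ by the multinomial expansion of $|x|^{N-n}=1$ gives
\[
D_\xi=(N-n)!\sum_{k\in\Omega_N}\pi(k)\,\bar D(k,\xi)\,D_k\qquad\text{on }\Delta .
\]
Apply $L$ to both sides and use theorem \ref{thm}. On the left, $L$ becomes $M$ acting on $\xi$. On the right, it becomes $M$ acting on $k\mapsto D_k$, which self-adjointness moves onto $\bar D$. Thus
\[
\sum_k\pi(k)\,\big(M\bar D(k,\cdot)\big)(\xi)\,D_k=\sum_k\pi(k)\,\big(M\bar D(\cdot,\xi)\big)(k)\,D_k .
\]
The $D_k$, $k\in\Omega_N$, are linearly independent on $\Delta$, because a homogeneous polynomial that vanishes on $\Delta$ is zero. Therefore $M\bar D=\bar DM^T$ as matrices, and so $e^{tM}\bar D=\bar De^{tM^T}$.
\end{proof}

For the limiting version, note that $a^{\caR(\xi)}\bar D^{(a)}(k,\xi)$ converges as $a\downarrow0$ to
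\[
\bar D^*(k,\xi)=\prod_{i:\,\xi_i\ge1}\frac{k_i!}{(k_i-\xi_i)!\,(\xi_i-1)!}.
\]
Multiply column $\xi$ of $M\bar D=\bar DM^T$ by $a^{\caR(\xi)}$ and let $a\downarrow0$. This gives $M^{(0)}\bar D^*=\bar D^*Q^T$, where $Q$ is the matrix from the proof of corollary \ref{limit}, taken on $\Omega_n$. Exponentiating and using $e^{tQ_a}\to e^{tQ}$, we obtain the limiting self-duality of \cite{cggr}:
\[
\hE^{(0)}_k\bar D^*(K_t,\xi)=\lim_{a\downarrow0}\hE^{(a)}_\xi\Big[a^{\caR(\xi)-\caR(K_t)}\bar D^*(k,K_t)\Big].
\]

\end{document}
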